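# Global existence and scattering for fully nonlinear wave equations on hyperbolic space with unweighted Sobolev data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove small-data global existence and scattering for the shifted wave equation on $\mathbb H^n$, for every $n\ge2$, with an arbitrary smooth quadratic nonlinearity in the unknown and its first and second derivatives. The data need only be small in an unweighted $L^2$-based Sobolev space. The result fails for $L^q$-based spaces with $q>2$. The main tool is an exponential dispersive estimate for time-dependent perturbations of the wave operator that are small in an unweighted norm.

## 1. Introduction

Let $M=\mathbb H^n$ with $n\ge2$, let $\rho=(n-1)/2$, and set
$$L=-\Delta-\rho^2\ge0,\qquad D=L^{1/2},\qquad \Lambda=1+L,\qquad P_0=\partial_t^2+L .$$
We write $u[t]=(u(t),\partial_tu(t))$. In horospherical coordinates the metric of $M$ is $dr^2+e^{2r}(dx_2^2+\dots+dx_n^2)$. We use the global frame of unit vector fields
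$$Z_0=\partial_t,\qquad Z_1=\partial_r,\qquad Z_l=e^{-r}\partial_{x_l}\quad(2\le l\le n).$$
For a word $I$ in $0,\dots,n$, let $Z^I$ be the corresponding product, and put $u^{(2)}=(Z^Iu)_{|I|\le2}$. We study
$$P_0u=F(t,x,u^{(2)}),\qquad u[0]=(u_0,u_1),\tag{1.1}$$
under one assumption.

**(F)** The function $F(t,x,z)$ is real and smooth for $z$ in a fixed ball about $0$. Every derivative $Z^I\partial_z^\gamma F$ is bounded, and $F(t,x,0)=0$, $\partial_zF(t,x,0)=0$.

This includes every smooth function of $u$, $u_t$, $u_{tt}$, $|\nabla u|^2$, $\Delta u$, $|\nabla^2u|^2$ that vanishes to second order in $u$. No null condition is imposed.

### Previous results

For power nonlinearities $F(u)$, small-data global existence is due to Fontaine [F], Anker–Pierfelice–Vallarino [APV] and Sire–Sogge–Wang [SSW]. The underlying dispersive estimates are in Tataru [T] and [APV].

To my knowledge, the best quasilinear result is that of Dai and Wang [DW1, Theorem 1.1]. They prove global existence when
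$$n\ge3,\qquad F=F_1(u,u_t)u_{tt}+F_2(u,u_t),\qquad u[0]=\varepsilon(\psi_0,\psi_1),$$
with $\psi_0,\psi_1\in C_c^\infty$ fixed and $\varepsilon$ small depending on them. Their proof commutes the equation with Killing fields, whose lengths grow exponentially, so it needs smallness in a weighted norm. They remark that more general quasilinear terms can be allowed. They also ask whether a null condition is needed for $n=2,3$, and their theorem leaves $n=2$ open. Their later paper [DW2] treats semilinear equations with positive mass.

### New results

Let $\mathcal E^k$ be the completion of $C_c^\infty\times C_c^\infty$ in the norm $\|Du_0\|_{H^k}+\|u_1\|_{H^k}$. The space $H^{k+1}\times H^k$ embeds continuously in $\mathcal E^k$.

**Theorem 1.** *Let $n\ge2$ and $k\ge3$, and assume (F). There are an integer $N=N(n,k)$ and constants $\varepsilon_0,C,c>0$ such that the following holds for all real data with $\varepsilon:=\|(u_0,u_1)\|_{\mathcal E^N}\le\varepsilon_0$.*

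*(a) Problem (1.1) has a solution $u\in C^k(\mathbb R\times M)$ with*
$$\sup_t\|u[t]\|_{\mathcal E^k}+\sum_{|I|\le k}\|Z^Iu\|_{L^2(\mathbb R;L^3\cap L^\infty)}\le C\varepsilon .$$
*It is unique among $C^3$ solutions with $u^{(2)}$ uniformly small. It is smooth if the data are smooth.*

*(b) There are solutions $u_\pm$ of $P_0u_\pm=0$ with $\|u[t]-u_\pm[t]\|_{\mathcal E^k}\to0$ as $t\to\pm\infty$.*

*(c) Any two such solutions satisfy*
$$\|u[t]-\tilde u[t]\|_{L^3\cap L^\infty}\le Ce^{-c|t|}\,\|u[0]-\tilde u[0]\|_{W^{3n+3,3/2}}$$
*whenever the right side is finite. In particular, one may take $\tilde u=0$.*

Theorem 1 contains [DW1, Theorem 1.1] and improves it in four ways:

- It removes all support and weight assumptions on the data, in every dimension.
- It settles the case $n=2$.
- It allows fully nonlinear equations.
- It gives scattering and exponential stability.

The integer $N$ is large, and I have not tried to optimize it. The spatial integrability required of the data is optimal.

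**Proposition 2.** *Let $F=u^2$, $q>2$ and $N\ge0$. There are $C_c^\infty$ data, arbitrarily small in $W^{N,q}\times W^{N,q}$, for which (1.1) has no global $C^2$ solution.*

The main new ingredient is a linear estimate.

**Theorem 3.** *There are $K_0,\eta_0,c,C>0$, depending only on $n\ge2$, with the following property. Let*
$$P=P_0+H,\qquad H=\sum_{|I|\le2}h_I(t,x)Z^I,$$
*where the real coefficients $h=(h_I)$ satisfy $\sup_t\sum_{|I|\le K_0}\|Z^Ih(t)\|_{L^3}\le\eta_0$. Then solutions of $P\phi=0$ satisfy*
$$\|\phi[t]\|_{L^3\cap L^\infty}\le Ce^{-c|t-s|}\|\phi[s]\|_{W^{3n+3,3/2}} .$$

The perturbation need not decay in time or stay near a fixed point. For instance, it may travel along a light ray.

### Method

For unweighted data, Strichartz estimates control $L^2_tL^\infty_x$, whereas the quasilinear energy inequality needs $L^1_tL^\infty_x$. We therefore do not try to bound the top-order energy uniformly in time.

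Instead, we follow a wave of frequency $\lambda$ along the perturbed geometry for a time $A\log\lambda$. By then it has dispersed by a large power of $\lambda$, which pays for the derivatives lost in Duhamel's formula. This proves Theorem 3. A Nash–Moser iteration then proves Theorem 1.

Propagating WKB states for logarithmic times is an idea from the hyperbolic dispersion estimates of Anantharaman [A], Anantharaman–Nonnenmacher [AN] and Nonnenmacher–Zworski [NZ]. The free estimates in Section 3 are variants of those in [T, APV]. The iteration follows Moser [M]. Such schemes were used for global wave problems by Klainerman [K] and Hintz–Vasy [HV].

## 2. Norms and energy estimates

The only nonzero brackets of the frame are $[Z_1,Z_l]=-Z_l$ for $l\ge2$. Its connection coefficients are constant. Hence norms defined by the $Z^I$ are equivalent to the covariant ones, uniformly over all choices of horospherical coordinates. The same holds for norms of the coefficients of $H$. A direct computation gives
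$$e^{\rho r}P_0e^{-\rho r}=Z_0^2-Z_1^2-\dots-Z_n^2 .\tag{2.1}$$

Let $\{o_\alpha\}$ be a maximal $\frac12$-separated subset of $M$, and let $B_\alpha$ be the closed unit ball about $o_\alpha$. Balls of any fixed radius about these points have bounded overlap. Define
$$\|f\|_{q,k}=\Big(\sum_\alpha\|f\|_{C^k(B_\alpha)}^q\Big)^{1/q},\qquad |u|_{q,k}(t)=\Big(\sum_\alpha\|u\|^q_{C^k([t,t+1]\times B_\alpha)}\Big)^{1/q}.$$
These norms decrease as $q$ increases. By Sobolev's inequality,
$$\|f\|_{W^{k,q}}\lesssim\|f\|_{q,k}\lesssim\|f\|_{W^{k+n,q}}.$$
We also put $\mathcal H^k=H^{k+1}\times H^k$ and
$$[h]_k=\sup_t|h|_{3,k}(t),\qquad \|u\|_{X^k}^2=\sum_{j\ge0}|u|_{3,k}(j)^2,\qquad \|g\|_{Y^k}^2=\sum_{j\ge0}|g|_{3/2,k}(j)^2 .$$
Note that $\|h\|_{C^k}\le[h]_k$.

The product and Gagliardo–Nirenberg inequalities on each cylinder, followed by Hölder's inequality in $\alpha$, give
$$|uv|_{3/2,k}\lesssim|u|_{3,k}|v|_{3,0}+|u|_{3,0}|v|_{3,k},\tag{2.2}$$
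$$|u|_{3,k}(t)\lesssim\|u\|_{L^3([t,t+1]\times M)}^{\vartheta}\,|u|_{2,k+1}(t)^{1-\vartheta},\qquad\vartheta=\vartheta(n,k)\in(0,1).\tag{2.3}$$

**Conventions.** Let $h_{00}$ be the coefficient of $Z_0^2$ in $H$. Dividing $P$ by $1+h_{00}$ replaces $H$ by $(H-h_{00}P_0)/(1+h_{00})$. For $\|h\|_{C^0}$ small, this increases $[h]_k$ by at most a constant factor. So in the linear theory we assume that $H$ has no $Z_0^2$ term.

We take $\|h\|_{C^0}$ so small that $P$ is hyperbolic with propagation speed at most $2$. Unless stated otherwise, $h$ is smooth with all derivatives bounded; this is used only qualitatively. Implicit constants may depend on $n$, on orders of differentiation, and on parameters already fixed. They never depend on $h$, on its smallness bound $\eta$, on time, or on frequency.

**Lemma 4.** *Given $k\ge0$ and $\delta\in(0,1]$, there is $\eta>0$ such that, if $\|h\|_{C^{2n+1}}\le\eta$ and $P\phi=0$, then*
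$$\|\phi[t]\|_{\mathcal H^k}\lesssim e^{\delta|t-s|}\big(\|\phi[s]\|_{\mathcal H^k}+\|h\|_{C^{k+1}}\|\phi[s]\|_{\mathcal H^0}\big)\qquad(k\text{ even}),\tag{2.4}$$
$$|\phi|_{2,k}(t)\lesssim e^{\delta|t-s|}\big(\|\phi[s]\|_{\mathcal H^{k+2n}}+\|h\|_{C^{k+2n+1}}\|\phi[s]\|_{\mathcal H^{2n}}\big).\tag{2.5}$$

*Proof.* We may take $\phi$ real. Let $\sum_{j,l\ge1}h^{jl}Z_jZ_l$ be the symmetrized spatial principal part of $H$. With $\gamma=\delta/4$, set
$$E=\|\phi_t\|_2^2+\langle L\phi,\phi\rangle+\gamma^2\|\phi\|_2^2-\sum_{j,l\ge1}\int h^{jl}Z_j\phi\,Z_l\phi .$$
For small $\eta$ we have $E\approx_\delta\|\phi[t]\|_{\mathcal H^0}^2$. The $Z_j$ have constant divergence, so integration by parts gives, for any $\phi$,
$$|E'|\le(\gamma+C_\delta\eta)E+C\|P\phi\|_2E^{1/2}.$$
This proves (2.4) for $k=0$.

For even $k>0$, apply the same inequality to $\Lambda^{k/2}\phi$. It satisfies $P\Lambda^{k/2}\phi=[H,\Lambda^{k/2}]\phi$. By Leibniz's rule and interpolation,
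$$\|[H,\Lambda^{k/2}]\phi\|_2\lesssim\sum_{j=1}^{k+1}\|h\|_{C^j}\|\phi[t]\|_{\mathcal H^{k+1-j}}\lesssim\eta\|\phi[t]\|_{\mathcal H^k}+\|h\|_{C^{k+1}}\|\phi[t]\|_{\mathcal H^0}.$$
Elliptic regularity and Gronwall's inequality give (2.4).

Next we claim that if $Pv=g$ on $\mathcal C=[t,t+1]\times B_\alpha$, then
$$\|v\|_{C^k(\mathcal C)}\lesssim\sup_{t\le\tau\le t+1}\|v[\tau]\|_{C^k(B_\alpha)}+\|g\|_{C^k(\mathcal C)}+\|h\|_{C^k}\|v\|_{C^0(\mathcal C)}.\tag{2.6}$$
To see this, differentiate $v_{tt}=g-(L+H)v$ and induct on the number of time derivatives. Terms in which $h$ is not differentiated contain fewer time derivatives of $v$. The other terms are bounded by $\|h\|_{C^j}\|v\|_{C^{k-j}}$ with $j\ge1$. By interpolation, this is at most $\epsilon\|v\|_{C^k}+C_\epsilon\|h\|_{C^k}\|v\|_{C^0}$ for any $\epsilon>0$. Absorbing the first part proves (2.6).

Choose an even $k'\in[k+n,k+n+1]$. By finite propagation speed, (2.4) and Sobolev's inequality, the supremum in (2.6) for $v=\phi$ is at most a constant times
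$$\|\phi[t]\|_{\mathcal H^{k'}(B(o_\alpha,4))}+\|h\|_{C^{k'+1}}\|\phi[t]\|_{\mathcal H^0(B(o_\alpha,4))}.$$
Insert this bound, and its case $k=0$, into (2.6). Square-sum in $\alpha$ and apply (2.4) at orders $k'$ and $2n$. This gives (2.5). ∎

## 3. The free equation

We use standard facts about the spherical transform; see [He, Ch. IV] and [APV].

For $y\in M$ and a unit vector $\omega\in T_yM$, let $r_{y,\omega}$ be the Busemann function of the corresponding ray, vanishing at $y$. It is the coordinate $r$ of a horospherical system, and $|r_{y,\omega}(x)|\le d(x,y)$. With $d\omega$ the uniform probability measure, the spherical functions are
$$\varphi_\mu(d(x,y))=\int e^{(-\rho+i\mu)r_{y,\omega}(x)}\,d\omega .\tag{3.1}$$
They are even and entire in $\mu$, and $0<\varphi_0(R)\lesssim(1+R)e^{-\rho R}$. For even $\mathfrak m$, the kernel of $\mathfrak m(D)$ is
$$\int_{\mathbb R}\mathfrak m(\mu)\,\varphi_\mu(d(x,y))\,p(\mu)\,d\mu,\qquad p(\mu)=c_n\frac{\Gamma(\rho+i\mu)\Gamma(\rho-i\mu)}{\Gamma(i\mu)\Gamma(-i\mu)} .\tag{3.2}$$

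For odd $n$, the density $p$ is an even polynomial divisible by $\mu^2$. For even $n$, it is an even polynomial times $\mu\tanh\pi\mu$. In both cases $p$ is holomorphic near the strip $|\operatorname{Im}\mu|\le\frac18$, where $|p|\lesssim|\mu|^2\langle\mu\rangle^{n-3}$. On the real line, $|p^{(j)}|\lesssim\langle\mu\rangle^{n-1-j}$. In particular $C_c^\infty$ lies in the domain of $D^{-1}$, so $\mathcal E^k$ is a space of distributions.

**Lemma 5.** *If $P_0\phi=0$, then*
$$\|\phi(t)\|_{L^\infty}\lesssim e^{-|t|/8}\|\Lambda^n\phi[0]\|_{L^1},\tag{3.3}$$
$$\|\phi\|_{X^k}\lesssim\|\phi[0]\|_{\mathcal E^{3k+3n+1}}.\tag{3.4}$$

*Proof.* Consider the operators $\Lambda^{-n}\cos tD$, $\Lambda^{-n}D^{-1}\sin tD$ and $\Lambda^{-n}D^{-2}\cos tD$, the last as a form on $C_c^\infty$. By parity, their kernels equal, up to factors of modulus one,
$$\int e^{i|t|\mu}\mu^{-\iota}(1+\mu^2)^{-n}p(\mu)\varphi_\mu(d(x,y))\,d\mu,\qquad\iota=0,1,2 .$$
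Shift the contour to $\operatorname{Im}\mu=\frac18$. By (3.1), each kernel is bounded by
$$Ce^{-|t|/8}(1+d)e^{(1/8-\rho)d},\qquad d=d(x,y).$$
This proves (3.3).

The operator with kernel $1_{\{j\le d<j+1\}}$ has $L^1\to L^\infty$ norm $1$. Since $|\varphi_\mu|\le\varphi_0$ for real $\mu$, its $L^2$ norm is at most $\int_{j\le d<j+1}\varphi_0\lesssim(1+j)e^{\rho j}$. Its $L^{3/2}\to L^3$ norm is therefore $O((1+j)e^{2\rho j/3})$. We can sum in $j$ because $\rho/3\ge1/6>1/8$. This gives
$$\|\Lambda^{-n}D^{-2}\cos tD\|_{L^{3/2}\to L^3}\lesssim e^{-|t|/8}.$$

For a test function $G$, Young's inequality now yields
$$\Big\|\int\frac{\cos tD}{\Lambda^{n/2}D}G(t)\,dt\Big\|_2^2+\Big\|\int\frac{\sin tD}{\Lambda^{n/2}D}G(t)\,dt\Big\|_2^2=\iint\Big\langle\frac{\cos(t-s)D}{\Lambda^nD^2}G(s),G(t)\Big\rangle\,ds\,dt\lesssim\|G\|^2_{L^2L^{3/2}} .$$
By duality, $\|\Lambda^{-n/2}\phi\|_{L^2L^3}\lesssim\|\phi[0]\|_{\mathcal E^0}$. Apply this to the free waves $\Lambda^{n/2}\partial_t^a\Lambda^l\phi$. Local elliptic regularity gives
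$$\|\phi\|_{C^k([j,j+1]\times B_\alpha)}\lesssim\sum_{a\le k+1,\ l\le k+n}\int_j^{j+1}\|\partial_t^a\Lambda^l\phi(t)\|_{L^3(B(o_\alpha,2))}\,dt .$$
Taking the $\ell^2_j\ell^3_\alpha$ norm proves (3.4). ∎

## 4. Perturbed plane waves

In this section $h=0$ for $t\le0$. Fix any horospherical coordinate $r$. By (2.1), there is a unique smooth solution $\Phi_\mu$ of $P\Phi_\mu=0$ that equals $e^{-\rho r}e^{i\mu(r-t)}$ for $t\le0$.

**Lemma 6.** *For each integer $J\ge1$ there are $K,\eta>0$ with the following property. If $\|h\|_{C^K}\le\eta$, there are real functions $S,a_0,\dots,a_J$, independent of $\mu$, such that for $t\ge0$ and real $\mu\neq0$,*
$$\Phi_\mu=e^{-\rho r}\Big(e^{i\mu S}\sum_{m=0}^J(i\mu)^{-m}a_m+\mathcal R_\mu\Big),$$
$$|S-(r-t)|\le t/4,\qquad|a_m|\lesssim e^{t/16},\qquad|\mathcal R_\mu|\lesssim|\mu|^{-J}\langle\mu\rangle^{2n}e^{2nt}.$$
*The constants do not depend on the choice of $r$.*

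The exponential rates here do not depend on $J$. This is essential in Section 5.

*Proof.* Use the frame associated with $r$, and write
$$|f|_k(t)=\max_{|I|\le k}\sup_x|Z^If(t,x)|.$$
Put $k=2J+2n+3$ and $K=k+1$. By (2.1),
$$Q:=e^{\rho r}Pe^{-\rho r}=\sum_{j,l=0}^nq^{jl}Z_jZ_l+\sum_{j=0}^nq^jZ_j+q_*,$$
with $q^{jl}$ symmetric. The functions $q^{jl}-\operatorname{diag}(1,-1,\dots,-1)$, $q^j$ and $q_*$ are $O(\eta)$ in $C^K$ and vanish for $t\le0$.

*Step 1: a transport inequality.* Let $V=Z_0+\sum_{j\ge1}v_jZ_j$, let $\gamma\in\{0,1\}$, and let $k'\le k$. Suppose that
$$(V+\gamma+\beta)f=g,\qquad|v-(1,0,\dots,0)|_{k'}+|\beta|_{k'}\le\eta'.$$
We have $[Z_0+Z_1,Z^I]=-n_IZ^I$, where $n_I\ge0$ counts the letters of $I$ that are at least $2$. Hence
$$(V+\gamma+n_I)Z^If=Z^Ig+O(\eta'|f|_{k'}),\qquad|I|\le k'.$$
Integrate along the curves of $V$, use $n_I\ge0$, and apply Gronwall's inequality. The result is
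$$|f|_{k'}(t)\le e^{(C\eta'-\gamma)t}|f|_{k'}(0)+\int_0^te^{(C\eta'-\gamma)(t-s)}|g|_{k'}(s)\,ds.\tag{4.1}$$

*Step 2: the phase.* Let $\xi_0=-\Omega(t,x,\xi_1,\dots,\xi_n)$ be the negative root of $\sum q^{jl}\xi_j\xi_l=0$. Then $\Omega$ is homogeneous of degree one in $\xi$, and $\Omega-|\xi|=O(\eta)$ in $C^K$ near $|\xi|=1$. We solve
$$\partial_tS+\Omega(t,x,Z_1S,\dots,Z_nS)=0,\qquad S=r-t\ \text{ for }t\le0 .$$
Write $\xi_j=Z_jS$ and $(\xi_1,\dots,\xi_n)=e^w(1,\theta)$, with $\theta=(\theta_2,\dots,\theta_n)$.

By the method of characteristics and the homogeneity of $M$, the smooth solution continues as long as $\theta$ stays small and $w,\theta$ stay bounded in $C^1$. All derivatives of $w$ and $\theta$ are then bounded on compact time intervals.

Let $v_j=\partial_{\xi_j}\Omega$ and $V=Z_0+\sum v_jZ_j$. Below, $Z_j\Omega$ is taken at fixed $\xi$. Differentiating the equation and using $[Z_1,Z_l]=-Z_l$ gives
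$$V\xi_1=-Z_1\Omega+\sum_{l\ge2}v_l\xi_l,\qquad V\xi_l=-Z_l\Omega-v_1\xi_l\quad(l\ge2).$$
By Euler's identity $\sum v_j\xi_j=\Omega$, these equations become
$$(V+1)\theta_l=G_l:=(1-\Omega)\theta_l-Z_l\Omega+\theta_lZ_1\Omega,\qquad Vw=G_0:=-Z_1\Omega+\sum_{l\ge2}v_l\theta_l ,$$
with the right sides evaluated at $\xi=(1,\theta)$. Thus the equation for $\theta$ is damped.

While $|\theta|_k\le1$, we have
$$|G_0|_k+|G_l|_k\lesssim\eta+|\theta|_k^2,\qquad|v-(1,0,\dots,0)|_k\lesssim\eta+|\theta|_k .$$
If $|\theta|_k\le\sqrt\eta$ on $[0,T]$, then (4.1) with $\gamma=1$ gives $|\theta|_k\le C\eta$ there. For small $\eta$ this improves the assumed bound. Integrating $Vw=G_0$ and using (4.1) gives $|w|_0\le C\eta t$ and $|w|_k\le C\eta te^{C\eta t}$. By continuity, $S$ exists for all $t\geq 0$, and
$$|\theta|_k\lesssim\eta,\qquad|e^{\pm w}|_k\lesssim e^{C\eta t}.\tag{4.2}$$
Euler's identity also gives $VS=0$, while $V(r-t)=v_1-1=O(\eta)$. Hence $|S-(r-t)|\le C\eta t\le t/4$.

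*Step 3: the amplitudes.* Write $(Z_0S,\dots,Z_nS)=e^w\zeta$, where $\zeta=(-\Omega(t,x,1,\theta),1,\theta)$. Differentiating the equation that defines $\Omega$ with respect to $\xi$ gives
$$2\sum q^{jl}\zeta_lZ_j=\kappa V,\qquad\kappa:=2\sum q^{0l}\zeta_l=-2+O(\eta).$$
Consequently
$$Q(e^{i\mu S}a)=e^{i\mu S}\big(i\mu\,\kappa e^w(V+\beta)a+Qa\big),$$
where
$$\beta=\tfrac12G_0+\kappa^{-1}\Big(\sum q^{jl}Z_j\zeta_l+\sum q^j\zeta_j\Big),\qquad|\beta|_{k-1}\lesssim\eta .$$

Solve
$$(V+\beta)a_0=0,\qquad(V+\beta)a_m=-\kappa^{-1}e^{-w}Qa_{m-1}\quad(1\le m\le J),$$
with $a_0=1$ and $a_m=0$ ($m\ge1$) for $t\le0$. By (4.1), (4.2) and induction,
$$|a_m|_{k-1-2m}\lesssim(1+t)^me^{C\eta t}.$$
This gives the stated bound on $a_m$ for small $\eta$.

*Step 4: the remainder.* The function $e^{-\rho r}\mathcal R_\mu$ vanishes for $t\le0$ and satisfies
$$P(e^{-\rho r}\mathcal R_\mu)=-e^{-\rho r}e^{i\mu S}(i\mu)^{-J}Qa_J .$$
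For small $\eta$, the derivatives of order at most $2n$ of the right side at time $s$ are $O(|\mu|^{-J}\langle\mu\rangle^{2n}e^se^{-\rho r})$.

To evaluate the solution at $(t,x)$, we may cut the source off to $B(x,2t+1)$. This ball has volume $O(e^{4\rho t})$, and on it $e^{-\rho r}\lesssim e^{-\rho r(x)}e^{2\rho t}$. Duhamel's formula, (2.4) at order $2n$, and Sobolev's inequality give
$$|\mathcal R_\mu(t,x)|\lesssim|\mu|^{-J}\langle\mu\rangle^{2n}e^{(4\rho+2)t}.$$
Since $4\rho+2=2n$, the lemma follows. ∎

## 5. Perturbations that last a logarithmic time

From now on, $\nu=2n+3$.

Given $J$, choose a real even Schwartz function $\sigma$ with $\operatorname{supp}\hat\sigma\subset[-1,1]$ and $\sigma(\mu)=1+O(\mu^{2J+2})$ at $0$. Put $\psi(\mu)=\sigma(\mu)-\sigma(2\mu)$ and
$$\Pi_1=\sigma(D),\qquad\Pi_\lambda=\psi(D/\lambda)\quad(\lambda=2,4,8,\dots).$$
Then $\sum_\lambda\Pi_\lambda=1$ strongly on each $H^k$. By finite propagation speed, the kernel of $\Pi_\lambda$ is supported in $d(x,y)\le1$. The spectral theorem, (3.2) and interpolation give
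$$\|\Pi_\lambda f\|_{H^k}\lesssim\lambda^{k+n/2}\|f\|_{L^q}\quad(1\le q\le2),\qquad\|\Pi_\lambda f\|_{H^k}\lesssim\lambda^{-2}\|f\|_{H^{k+2}}.\tag{5.1}$$

**Proposition 7.** *There are $C_1\geq 1$ and $c_1\in(0,1)$, depending only on $n$, with the following property. For every $A\ge1$ one can choose $J,K,\eta$ so that the following holds for all dyadic $\lambda\ge1$. Suppose that $\|h\|_{C^K}\le\eta$ and that $h$ is supported in*
$$0\le t\le T_\lambda:=2+A\log\lambda .$$
*Then the solution of $P\phi=0$ with $\phi[0]=\Pi_\lambda g$ satisfies*
$$|\phi|_{3,\nu+2}(t)\le C_A\,\lambda^{C_1}e^{-c_1t}\|g\|_{L^{3/2}}\qquad(t\ge0).$$

*Proof.* Put $B=16n+2$ and $T=T_\lambda$, and choose $J\ge3n+(2n+1)BA$. Let $\mathcal K_0(t,\cdot,y)$ and $\mathcal K_1(t,\cdot,y)$ be the solutions with data $(\Pi_\lambda\delta_y,0)$ and $(0,\Pi_\lambda\delta_y)$. We first prove
$$|\mathcal K_\iota(t,x,y)|\lesssim\lambda^{3n}e^{-t/16},\qquad\iota=0,1.\tag{5.2}$$

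*Times $t\ge BT$.* By (2.4) and (5.1), $\|\mathcal K_\iota[T]\|_{\mathcal H^{2n}}\lesssim\lambda^{3n}e^T$. These data are supported in $B(y,2T+1)$. By Cauchy–Schwarz, $\|\Lambda^n\mathcal K_\iota[T]\|_{L^1}\lesssim\lambda^{3n}e^{nT}$. The evolution is free after time $T$, so (3.3) gives
$$|\mathcal K_\iota|\lesssim\lambda^{3n}e^{nT-(t-T)/8}\le\lambda^{3n}e^{-t/16}.$$

*Times $t\le BT$.* For $\lambda=1$ these times are bounded, and (2.4) suffices. For $\lambda\ge2$, let $\Phi_\mu^{y,\omega}$ be the plane wave of Section 4 with $r=r_{y,\omega}$. Then
$$\mathcal K_\iota(t,x,y)=\iint\psi(\mu/\lambda)(-i\mu)^{-\iota}p(\mu)\,\Phi_\mu^{y,\omega}(t,x)\,d\mu\,d\omega .\tag{5.3}$$
Indeed, local energy estimates bound each derivative of $\Phi_\mu^{y,\omega}$ polynomially in $\mu$, locally uniformly in $(t,x)$. So the right side is a smooth solution of $P\phi=0$. By (3.1), (3.2) and parity, it equals $\mathcal K_\iota$ for $t\le0$, and hence for all $t$.

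Insert Lemma 6 into (5.3), and recall that $\int e^{-\rho r_{y,\omega}(x)}d\omega=\varphi_0(d(x,y))\lesssim1$. Since $\psi$ vanishes to order $2J+2$ at $0$, the remainder contributes $O(\lambda^{3n-J}e^{2nt})$.

The other terms contain the integrals
$$I_m(S)=\int e^{i\mu S}\psi(\mu/\lambda)\mu^{-m-\iota}p(\mu)\,d\mu,\qquad0\le m\le J.$$
The function $\psi(\mu)\mu^{-m-\iota}$ is Schwartz and vanishes to order at least $J$ at $0$. With the symbol bounds on $p$, this gives
$$\big|\partial_\mu^J\big(\psi(\mu/\lambda)\mu^{-m-\iota}p(\mu)\big)\big|\lesssim\lambda^{-J}\langle\mu\rangle^{n-1}\langle\mu/\lambda\rangle^{-n-1}.$$
Thus $|I_m(S)|\lesssim\lambda^n$ always, and integration by parts gives $|I_m(S)|\lesssim\lambda^{n-J}$ when $|S|\ge1$. There are two cases.

- If $t\le4$ or $d(x,y)\ge t/2$, these terms contribute at most $C\lambda^ne^{t/16}\varphi_0(d(x,y))\lesssim\lambda^ne^{-t/16}$, because $\rho\ge\frac12$.
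- If $t>4$ and $d(x,y)<t/2$, then $|S|\ge t-t/2-t/4\ge1$ for every $\omega$. These terms then contribute $O(\lambda^{n-J}e^{t/16})$.

Altogether,
$$|\mathcal K_\iota|\lesssim\lambda^ne^{-t/16}+\lambda^{3n-J}e^{2nt}.$$
For $t\le BT$, our choice of $J$ makes the last term $O(e^{-t/16})$. This proves (5.2).

By (2.4) we also have $\|\phi(t)\|_2\lesssim\lambda e^{t/100}\|g\|_2$. Interpolation with (5.2) gives
$$\|\phi(t)\|_{L^3}\lesssim\lambda^{3n}e^{-t/100}\|g\|_{L^{3/2}}.$$
Let $\vartheta=\vartheta(n,\nu+2)$ be as in (2.3). Put $c_1=\vartheta/200$ and $C_1=\nu+3n+4$. After enlarging $K$ and decreasing $\eta$, (2.5) with $\delta=c_1$ and (5.1) give
$$|\phi|_{2,\nu+3}(t)\lesssim\lambda^{C_1}e^{c_1t}\|g\|_{L^{3/2}}.$$
The proposition now follows from (2.3). ∎

## 6. The global linear estimates

### Proof of Theorem 3

Let $U(t,s)$ be the propagator of $P$ on Cauchy data. Fix
$$A=2(C_1+1)/c_1,\qquad c=1/(4A).$$
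Take $J$ and $K\ge\nu+1$ from Proposition 7. All these numbers depend only on $n$. We show that if $[h]_K\le\eta$ with $\eta$ small, then
$$\|U(t,s)f\|_{3,0}\lesssim e^{-c(t-s)}\|f\|_{3/2,\nu}\qquad(t\ge s).\tag{6.1}$$

Fix a compact time interval. Let $\mathcal N$ be the supremum of $e^{c(t-s)}\|U(t,s)f\|_{3,0}$ over $s\le t$ in this interval and $f\in C_c^\infty$ with $\|f\|_{3/2,\nu}\le1$. It is finite by Lemma 4. Fix such $s$ and $f$, and translate time so that $s=1$.

Choose a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$H_\lambda=\chi(t)\chi(T_\lambda-t)H.$$
The propagator $W$ of $P_0+H_\lambda$ from time $0$ to time $1$ does not depend on $\lambda$. Let $g=W^{-1}f$. Then
$$\|g\|_{\mathcal H^{2n+2}}+\|g\|_{L^{3/2}}\lesssim1.$$
The first bound is (2.4). For the second, split $f$ by a partition of unity subordinate to the $B_\alpha$. The image of each piece is supported in $B(o_\alpha,3)$ and has $L^2$ norm $O(\|f\|_{C^1(B_\alpha)})$.

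Let $\phi_\lambda$ solve $(P_0+H_\lambda)\phi_\lambda=0$ with $\phi_\lambda[0]=\Pi_\lambda g$. Then $\sum_\lambda\phi_\lambda[1]=f$ in $\mathcal H^{2n}$.

For $t\ge T_\lambda-1$, Proposition 7 and the choice of $A$ give
$$|\phi_\lambda|_{3,\nu+2}(t)\lesssim\lambda^{-1}e^{-c_1t/2}\le\lambda^{-1}e^{-2ct}.\tag{6.2}$$
For $0\le t\le T_\lambda$ we have $\lambda^{-1}\lesssim e^{-4ct}$. Hence (2.4) with $\delta=2c$ and (5.1) give
$$\|\phi_\lambda[t]\|_{3,0}\lesssim\|\phi_\lambda[t]\|_{\mathcal H^{2n}}\lesssim\lambda^{-2}e^{2ct}\lesssim\lambda^{-1}e^{-2ct}.\tag{6.3}$$

The error $P\phi_\lambda=(H-H_\lambda)\phi_\lambda$ vanishes for $1\le t\le T_\lambda-1$. By (2.2) and (6.2),
$$\|P\phi_\lambda(t)\|_{3/2,\nu}\lesssim\eta\lambda^{-1}e^{-2ct}\qquad(t\ge1).\tag{6.4}$$
Duhamel's formula reads
$$U(t,1)f=\sum_\lambda\Big(\phi_\lambda[t]-\int_1^tU(t,\tau)\big(0,P\phi_\lambda(\tau)\big)\,d\tau\Big).$$
Each $P\phi_\lambda(\tau)$ lies in $C_c^\infty$. Summing (6.2)–(6.4) over dyadic $\lambda$ gives
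$$\|U(t,1)f\|_{3,0}\le Ce^{-2ct}+C\eta\,\mathcal N\int_1^te^{-c(t-\tau)}e^{-2c\tau}\,d\tau .$$
Thus $\mathcal N\le C+C'\eta\mathcal N$, with constants depending only on $n$. For small $\eta$ we get $\mathcal N\le2C$, whatever the time interval. This is (6.1).

By density, (6.1) holds for all $f$ with finite norm. It also holds if $h$ is merely $C^K$ with $[h]_K$ small. To see this, mollify $h$. The corresponding solutions converge in $\mathcal H^0$ by the energy inequality and are bounded in $\mathcal H^{2n+2}$, so the estimate passes to the limit.

Sobolev's inequality and time reversal now give Theorem 3, with $K_0=K+n+1$. ∎

### A tame estimate

We keep this value of $K$. In the next statement it does not depend on $k$.

**Proposition 8.** *For each $k\ge0$ there is $\eta_k>0$ with the following property. Suppose $h$ is given on $t\ge0$ and $[h]_K\le\eta_k$. Then the solution of $Pv=g$, $v[0]=0$ satisfies*
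$$\|v\|_{X^k}\lesssim\|g\|_{Y^{k+\nu+1}}+[h]_{k+\nu+1}\|g\|_{Y^{\nu+1}}.$$
*Here $H$ may contain a $Z_0^2$ term.*

*Proof.* Division by $1+h_{00}$ preserves the form of the estimate, by the product inequality. So we may remove the $Z_0^2$ term. Extend $h$ to $t<0$ by Seeley's extension operator in $t$, which is bounded for every norm $[\,\cdot\,]_l$.

Let $P\phi=0$. Insert (6.1) and (2.5) into (2.3), taking $\delta$ small in terms of $k$. For some $c_k'>0$ and all $t\ge s$, we obtain
$$|\phi|_{3,k+1}(t)\lesssim e^{-c_k'(t-s)}\big(\|\phi[s]\|_{3/2,k+\nu+1}+[h]_{k+\nu+1}\|\phi[s]\|_{3/2,\nu}\big).$$

Now $v[t]=\int_0^t\phi^s[t]\,ds$, where $\phi^s$ is the homogeneous solution with $\phi^s[s]=(0,g(s))$. Therefore
$$\begin{aligned}\Big\|\sup_{j\le t\le j+1}\|v[t]\|_{C^k(B_\alpha)}\Big\|_{\ell^3_\alpha}&\lesssim\int_0^{j+1}|\phi^s|_{3,k+1}(\max(j,s))\,ds\\&\lesssim\sum_{l=0}^je^{-c_k'(j-l)}\big(|g|_{3/2,k+\nu+1}(l)+[h]_{k+\nu+1}|g|_{3/2,\nu}(l)\big).\end{aligned}$$
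Take the $\ell^2_j$ norm and use Young's inequality. The case $k=0$ gives $\|v\|_{X^0}\lesssim\|g\|_{Y^{\nu+1}}$. Inequality (2.6) then supplies the remaining time derivatives. ∎

## 7. Proof of Theorem 1

Fix $b=k+K+2\nu+6$. By (3.4), we can choose $N=N(n,k)$ so that the free wave $u_L$ with data $(u_0,u_1)$ satisfies
$$\|u_L\|_{X^{26b}}\lesssim\varepsilon.$$
In this section, constants may depend on $F$ and $b$. We first take nonzero $C_c^\infty$ data and work on $t\ge0$. Then all $X^l$ norms of $u_L$ are finite.

### Step 1: reformulation

Write $\|\cdot\|_l$ for the $Y^l$ norm, and let $Y^\infty=\bigcap_l Y^l$. Let $\mathcal Gf$ be the solution of $P_0v=f$ with $v[0]=0$. Proposition 8 with $h=0$ gives
$$\|\mathcal Gf\|_{X^l}\lesssim\|f\|_{l+\nu+1}.$$
Put
$$u_f=u_L+\mathcal Gf,\qquad\Psi(f)=f-F(t,x,u_f^{(2)}).$$
If $\Psi(f)=0$, then $u_f$ solves (1.1). The linearization of $\Psi$ is
$$\Psi'(f)g=g+H_f\mathcal Gg,\qquad H_f=-\sum_{|I|\le2}\partial_{z_I}F(t,x,u_f^{(2)})Z^I .$$

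Suppose $f\in Y^\infty$ and $\varepsilon,\|f\|_{2b}\le\eta_*$, with $\eta_*$ small. Since $\partial_zF(t,x,0)=0$, the $C^l$ composition inequality on each cylinder shows that the coefficients $h$ of $H_f$ satisfy
$$[h]_l\lesssim\|u_f\|_{X^{l+2}}\lesssim\varepsilon+\|f\|_{l+\nu+3}\qquad(l\le25b).\tag{7.1}$$
So for small $\eta_*$, Proposition 8 applies to $P_0+H_f$ at every order up to $24b$.

Taylor's formula for $F$, the composition inequality and (2.2) give
$$\|\Psi(0)\|_b\lesssim\varepsilon^2,\qquad\|\Psi(f)\|_{24b}\lesssim1+\|f\|_{25b},\qquad\|\Psi'(f)g\|_b\lesssim\|g\|_{2b},\tag{7.2}$$
and, for $\|g\|_{2b}\le\eta_*$,
$$\|\Psi(f+g)-\Psi(f)-\Psi'(f)g\|_b\lesssim\|g\|_{2b}^2 .\tag{7.3}$$

We now invert $\Psi'(f)$. Given $G\in Y^\infty$, solve $(P_0+H_f)v=G$ with $v[0]=0$, and put $g=G-H_fv=P_0v$. Then $\mathcal Gg=v$, so $\Psi'(f)g=G$. By (2.2),
$$\|g\|_l\lesssim\|G\|_l+[h]_0\|v\|_{X^{l+2}}+[h]_l\|v\|_{X^2}.$$
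Proposition 8 and (7.1) therefore give
$$\|g\|_0\lesssim\|G\|_b,\qquad\|g\|_{23b}\lesssim\|G\|_{24b}+(1+\|f\|_{24b})\|G\|_b .\tag{7.4}$$

### Step 2: iteration

There are smoothing operators $\Sigma_R:Y^0\to Y^\infty$, $R\ge1$, such that
$$\|\Sigma_Rg\|_l\lesssim R^{l-m}\|g\|_m\quad(m\le l),\qquad\|(1-\Sigma_R)g\|_m\lesssim R^{m-l}\|g\|_l\quad(m\le l\le23b).$$
To construct them, extend $g$ across $t=0$ and split it by a uniform partition of unity on spacetime. Mollify each piece in normal coordinates at scale $R^{-1}$. Use a compactly supported kernel of integral one whose moments of orders $1,\dots,23b$ vanish.

Let $R_0=\varepsilon^{-1/(6b)}$, $R_{j+1}=R_j^{3/2}$ and $f_0=0$. Given $f_j$, let $g_j$ be the solution of $\Psi'(f_j)g_j=\Psi(f_j)$ constructed above, and put
$$f_{j+1}=f_j-\Sigma_{R_j}g_j\in Y^\infty .$$
We claim that, for small $\varepsilon$ and all $j$,
$$\|f_j\|_{2b}\le\eta_*,\qquad\|\Psi(f_j)\|_b\le R_j^{-10b},\qquad1+\|f_j\|_{25b}\le R_j^{5b}.\tag{7.5}$$

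This holds for $j=0$, because $\varepsilon^2=R_0^{-12b}$. Suppose it holds up to $j$. By (7.2) and (7.4),
$$\|g_j\|_0\lesssim R_j^{-10b},\qquad\|g_j\|_{23b}\lesssim R_j^{5b}.$$
Hence
$$\|\Sigma_{R_j}g_j\|_{2b}\lesssim R_j^{-8b},\qquad\|\Sigma_{R_j}g_j\|_{25b}\lesssim R_j^{7b},\qquad\|(1-\Sigma_{R_j})g_j\|_{2b}\lesssim R_j^{-16b}.$$
It follows that
$$\|f_{j+1}\|_{2b}\lesssim\sum_{l\le j}R_l^{-8b}\lesssim\varepsilon^{4/3},\qquad1+\|f_{j+1}\|_{25b}\lesssim R_j^{7b}.$$
By (7.2) and (7.3),
$$\|\Psi(f_{j+1})\|_b\lesssim\|(1-\Sigma_{R_j})g_j\|_{2b}+\|\Sigma_{R_j}g_j\|_{2b}^2\lesssim R_j^{-16b}.$$
The constants do not depend on $j$. Since $R_{j+1}^{5b}=R_j^{15b/2}$ and $R_{j+1}^{-10b}=R_j^{-15b}$, (7.5) holds for $j+1$ once $\varepsilon$ is small.

Thus $f_j$ converges in $Y^{2b}$ to a zero $f$ of $\Psi$, with $\|f\|_{2b}\lesssim\varepsilon^{4/3}$. The function $u=u_f$ solves (1.1) for $t\ge0$, and $\|u\|_{X^b}\lesssim\varepsilon$.

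### Step 3: general data, uniqueness and smoothness

Approximate general data in $\mathcal E^N$ by $C_c^\infty$ data. By Arzelà–Ascoli, a subsequence of the solutions converges in $C^{b-1}_{\rm loc}$. The limit solves (1.1), and Fatou's lemma gives
$$\|u\|_{X^{b-1}}\lesssim\varepsilon .\tag{7.6}$$

Assumption (F) is invariant under time reversal, so the same construction works for $t\le0$. For small $u^{(2)}$, the implicit function theorem solves the equation uniquely for $u_{tt}$. Hence the two halves match to order $b-1$ at $t=0$.

The difference of two solutions satisfies
$$(P_0+H)(u-\tilde u)=0,\qquad h_I=-\int_0^1\partial_{z_I}F\big(t,x,su^{(2)}+(1-s)\tilde u^{(2)}\big)\,ds .\tag{7.7}$$
For $C^3$ solutions with $u^{(2)},\tilde u^{(2)}$ small, this is a hyperbolic equation with $C^1$ coefficients. The energy inequality in cones gives uniqueness.

For smooth data we use the classical local theory [Hö, §6.4], applied in domains of dependence to the differentiated equation. It says that a smooth local solution continues smoothly as long as the equation stays uniformly hyperbolic and the derivatives of order at most three stay bounded. By uniqueness and (7.6), both conditions hold for all time. So $u$ is smooth.

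### Step 4: energy bounds, scattering and stability

By (2.2), the composition inequality and (7.6),
$$\|F(t,x,u^{(2)})\|_{L^1([0,\infty);H^k)}\lesssim\sum_{j\ge0}|F(t,x,u^{(2)})|_{3/2,k}(j)\lesssim\|u\|_{X^{k+2}}^2\lesssim\varepsilon^2.$$
The free propagator $U_0(t)$ is uniformly bounded on $\mathcal E^k$, and
$$U_0(-t)u[t]=u[0]+\int_0^tU_0(-s)\big(0,F(s,\cdot,u^{(2)})\big)\,ds .$$
The integral converges absolutely in $\mathcal E^k$ as $t\to\infty$. The same holds for negative times. Together with (7.6), this proves (a) and (b).

For two solutions satisfying (7.6) in both time directions, the coefficients in (7.7) satisfy $[h]_K\lesssim\varepsilon_0$. Estimate (6.1), its time reverse and Sobolev's inequality give (c). ∎

## 8. Proof of Proposition 2

For $0<a<1$, let $y(t)$ solve
$$y''=\rho^2y+y^2,\qquad y(0)=a,\qquad y'(0)=\rho a.$$
Then $(y')^2=\rho^2y^2+\frac23(y^3-a^3)$. So $y$ blows up at the time
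$$T_a=\int_a^\infty\frac{dy}{\sqrt{\rho^2y^2+\frac23(y^3-a^3)}}\le\rho^{-1}\log(1/a)+C .$$

Fix $o\in M$. Choose $\chi\in C_c^\infty(B(o,T_a+2))$ equal to $1$ on $B(o,T_a+1)$, with each derivative bounded independently of $a$. Take the data $(a\chi,\rho a\chi)$. The ball $B(o,T_a+2)$ has volume $O(e^{2\rho T_a})=O(a^{-2})$. Hence the data have $W^{N,q}$ norm $O(a^{1-2/q})$, which tends to $0$ as $a\to0$ because $q>2$.

The function $y(t)$ is a spatially constant solution of $P_0u=u^2$. By finite propagation speed, any $C^2$ solution with the above data satisfies $u(t,o)=y(t)$ for $0\le t<T_a$. It therefore cannot be global. ∎

## References

- [A] N. Anantharaman, Entropy and the localization of eigenfunctions, *Ann. of Math.* 168 (2008).
- [AN] N. Anantharaman and S. Nonnenmacher, Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold, *Ann. Inst. Fourier* 57 (2007).
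- [APV] J.-P. Anker, V. Pierfelice and M. Vallarino, The wave equation on hyperbolic spaces, *J. Differential Equations* 252 (2012); arXiv:1010.2372.
- [DW1] W. Dai and C. Wang, Global existence for quasilinear wave equations on hyperbolic space, arXiv:2607.16063.
- [DW2] W. Dai and C. Wang, Strichartz estimates for Klein–Gordon equations on asymptotically hyperbolic manifolds with applications, arXiv:2610.11827.
- [F] J. Fontaine, A semilinear wave equation on hyperbolic spaces, *Comm. Partial Differential Equations* 22 (1997).
- [He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.
- [HV] P. Hintz and A. Vasy, Global analysis of quasilinear wave equations on asymptotically Kerr–de Sitter spaces, *Int. Math. Res. Not.* (2016); arXiv:1404.1348.
- [Hö] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.
- [K] S. Klainerman, Global existence for nonlinear wave equations, *Comm. Pure Appl. Math.* 33 (1980).
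- [M] J. Moser, A new technique for the construction of solutions of nonlinear differential equations, *Proc. Nat. Acad. Sci. USA* 47 (1961).
- [NZ] S. Nonnenmacher and M. Zworski, Quantum decay rates in chaotic scattering, *Acta Math.* 203 (2009).
- [SSW] Y. Sire, C. D. Sogge and C. Wang, The Strauss conjecture on negatively curved backgrounds, *Discrete Contin. Dyn. Syst.* 39 (2019); arXiv:1811.11608.
- [T] D. Tataru, Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation, *Trans. Amer. Math. Soc.* 353 (2001).
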